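\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hs}{V\cup_S W}
\newcommand{\pq}{P\cup_\Sigma Q}
\newcommand{\Int}{\operatorname{int}}

\title{Recognizing stabilizations of Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a Heegaard surface of a closed orientable 3-manifold is a stabilization of a second Heegaard surface if and only if it can be isotoped to contain a punctured copy of that surface. The same test recognizes amalgamations along incompressible surfaces. There is no hypothesis on the genus, distance or irreducibility of the splittings. As a corollary, a Heegaard surface that contains a page of an open book, or a punctured fiber of a surface bundle, is a stabilization of the splitting induced by that structure.
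\end{abstract}

\maketitle

\section{Introduction}

Any two Heegaard splittings of a closed orientable 3-manifold have a common stabilization (\cite{Reidemeister}, \cite{Singer}), and the Stabilization Problem asks how large its genus must be. One stabilization of the larger splitting is enough for totally orientable Seifert fibered spaces \cite{Schultens96}, and for strongly irreducible splittings of large genus of totally orientable graph manifolds \cite{DT}. It is not enough in general (\cite{HTT}, \cite{Bachman}, \cite{Johnson1}). For splittings of genera $p$ and $q$, Hass, Thompson and Thurston \cite{HTT} showed that genus $p+q$ can be necessary, and a preprint of Johnson \cite{Johnson3} gives the upper bound $\frac32p+2q-1$.

A basic difficulty is that stabilizations are hard to recognize. They are weakly reducible, so the usual methods for normalizing a Heegaard surface do not apply to them. In this paper we give a necessary and sufficient test, which looks at only part of the surface. Our main results are the following (see Section~\ref{sec:background} for definitions).

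\begin{theorem}\label{thm:main}
Let $\hs$ and $\pq$ be Heegaard splittings of a closed, connected, orientable 3-manifold. The following are equivalent.
\begin{itemize}
\item[1.] $\hs$ is isotopic to a stabilization of $\pq$.
\item[2.] After an isotopy, $S$ is obtained from $\Sigma$ by attaching tubes one after another, with $V$ obtained from $P$. The tubes may lie on both sides, and may be knotted, linked and nested.
\item[3.] After an isotopy, $S$ contains a punctured copy of $\Sigma$, along which $V$ lies on the same side as $P$.
\item[4.] After an isotopy, $\Int V$ contains a spine of $P$ and $\Int W$ contains a spine of $Q$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:amalg}
Let $M=M_1\cup_F M_2$ be closed, connected, orientable and irreducible, where $F=\partial M_1=\partial M_2$ is incompressible and possibly disconnected. A Heegaard splitting $\hs$ of $M$ is an amalgamation along $F$, with $M_1$ below, if and only if $S$ can be isotoped to contain a punctured copy of $F$ along which $V$ lies on the same side as $M_1$.
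\end{theorem}

\begin{corollary}\label{cor:fibers}
Let $\hs$ be a Heegaard splitting of a closed, connected, orientable 3-manifold $M$.
\begin{itemize}
\item[1.] If $S$ contains a page $G$ of an open book, then $\hs$ is a stabilization of the splitting induced by the open book. In particular $g(S)\geq 1-\chi(G)$.
\item[2.] If $M$ fibers over the circle with connected fiber of genus $h\geq1$, and $S$ contains a punctured fiber, then $\hs$ is a stabilization of the standard splitting of the bundle. In particular $g(S)\geq 2h+1$.
\end{itemize}
\end{corollary}

In Theorems~\ref{thm:main} and~\ref{thm:amalg} nothing is assumed about the rest of $S$. It may cross the missing disks any number of times, and it need not lie near $\Sigma$ or $F$.

\begin{remark}\label{rem:short}
These results fall short of solving the Stabilization Problem. We neither prove nor disprove that genus $p+q$ always suffices, and we do not improve the general bound of \cite{Johnson3}. We do obtain an exact description of the least genus of a common stabilization (Corollary~\ref{cor:stable}).
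\end{remark}

Several special cases are known. When $S$ is a Heegaard surface for a product neighborhood of $\Sigma$, separating its two ends, Theorem~\ref{thm:main} is the classification of Scharlemann and Thompson \cite{ST}. Lei \cite{Lei} treats the case in which a spine of $P$ is part of a spine of $V$. Derby-Talbot \cite{DT} recognizes amalgamations along tori by means of spanning disks. When $\pq$ has large distance, or $F$ has a complicated gluing map, every splitting of small genus is a stabilization or an amalgamation (\cite{STo}, \cite{Li}, \cite{Bachman}).

Condition 4 is essentially the \emph{spanning} condition of Johnson (\cite{Johnson1}, \cite{Johnson2}). The idea of compressing a spanning surface down to a copy of $\Sigma$ is his, and he uses it to bound the genus of $S$ from below. To our knowledge it has not been shown before that spanning determines the isotopy class of $S$. The new point is that the isotopy class can be followed through every compression. This step rests on Scharlemann's strong Haken theorem \cite{Scharlemann}, and given that theorem the argument is short.

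In Section~\ref{sec:background} we give definitions and state the results that we quote. In Section~\ref{sec:sublevels} we introduce the sublevels of a Heegaard splitting, and in Section~\ref{sec:compress} we show that they are preserved by compression to either side. Section~\ref{sec:proofs} contains the proofs of the main results. In Section~\ref{sec:consequences} we draw consequences for common stabilizations, limits of Heegaard surfaces and graph manifolds. Section~\ref{sec:examples} gives examples showing that the hypotheses are needed.

\section{Background}\label{sec:background}

Throughout, $M$ is a closed, connected, orientable 3-manifold. For a compact 3-dimensional submanifold $U\subset M$ we write $U^*=\overline{M-U}$.

\subsection{Heegaard splittings}

A \emph{compression body} $C$ is either a handlebody, or a connected manifold obtained from $F\times I$ by attaching 1-handles along $F\times\{1\}$, where $F$ is a closed orientable surface. In the second case $\partial_-C=F\times\{0\}$, and in the first $\partial_-C=\emptyset$. We set $\partial_+C=\partial C-\partial_-C$. A \emph{Heegaard splitting} divides a manifold into two compression bodies along their positive boundaries.

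The two sides of a splitting are ordered, and isotopies respect the order. A \emph{stabilization} is the result of adding $k\geq0$ trivial handles. A \emph{spine} of a handlebody $P$ is a graph in $\Int P$ of which $P$ is a regular neighborhood. Thus if $K_P$ and $K_Q$ are spines for a splitting $\pq$, then $M-(K_P\cup K_Q)\cong\Sigma\times\mathbb R$.

\begin{definition}
A \emph{punctured copy} of a closed surface $F\subset M$ is the subsurface obtained from $F$ by deleting the interiors of finitely many disjoint disks.
\end{definition}

A \emph{compressing disk} for a closed, possibly disconnected surface $G$ is a disk that meets $G$ exactly in its boundary, which is an essential curve of $G$. We call $G$ \emph{incompressible} if it has no compressing disks and no sphere components. By an innermost disk argument, each component of an incompressible surface is incompressible.

\subsection{Quoted results}

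\begin{theorem}[Scharlemann \cite{Scharlemann}]\label{thm:haken}
Let $N$ be a compact, connected, orientable 3-manifold with no sphere boundary components. Let $N=C\cup_T H$ be a Heegaard splitting with $\partial_-C=\partial N$, and let $D\subset N$ be a properly embedded disk whose boundary is essential in $\partial N$. Then $T$ can be isotoped so that $D\cap H$ is a disk and $D\cap C$ is a vertical annulus.
\end{theorem}

Here \emph{vertical} means that $C$ can be written as $\partial N\times I$ with 1-handles attached, so that $D\cap C=\partial D\times I$ is disjoint from the 1-handles. For irreducible $N$ the theorem goes back to Casson and Gordon \cite{CG}. We need it for reducible $N$ and for the given disk $D$.

\begin{theorem}[\cite{Waldhausen1}, \cite{CG}, \cite{ST}]\label{thm:standard}
Every Heegaard splitting of $S^3$ is a stabilization of the genus zero splitting. Every Heegaard splitting of a handlebody is a stabilization of the splitting along a boundary parallel surface. Let $F$ be a closed, connected, orientable surface of positive genus. Every splitting of $F\times I$ with both boundary components on the same side is a stabilization of the one formed by joining two boundary parallel surfaces with a vertical tube.
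\end{theorem}

\begin{theorem}[Waldhausen \cite{Waldhausen2}]\label{thm:product}
For $F$ as above, $F\times I$ is irreducible, and every closed incompressible surface in its interior is isotopic to a union of surfaces $F\times\{t\}$.
\end{theorem}

\section{Amalgamations and sublevels}\label{sec:sublevels}

A \emph{handle decomposition} of $M$ is a sequence
$$\emptyset=U_0\subset U_1\subset\dots\subset U_n=M$$
in which each term is obtained from the previous one by attaching a handle. The indices may come in any order. By general position, the feet of the 1-handles can be moved off the earlier 2-handles, and then all the 0- and 1-handles can be attached first. Their union $V$ is a handlebody, and so is $W=V^*$. We call $\hs$ the \emph{associated splitting}.

In the same way, the handles in a component of $U_i$ or of $U_i^*$ induce a Heegaard splitting of that component, with all of its boundary on one side. We use the following standard facts about amalgamation (see \cite{Schultens93} and \cite[Section 3]{Lackenby}).
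\begin{itemize}
\item The associated splitting is well defined up to isotopy. It does not change when two consecutive handles with disjoint attaching regions are interchanged.
\item For each $i$, it is the amalgamation of the splittings induced on the components of $U_i$ and $U_i^*$. It depends only on the isotopy classes of those splittings, and stabilizing one of them stabilizes it.
\end{itemize}

\begin{definition}
A submanifold $U\subset M$ is a \emph{sublevel} of $\hs$ if it is a term of some handle decomposition whose associated splitting is isotopic to $\hs$. In that case we also say that $\hs$ is an \emph{amalgamation along $\partial U$, with $U$ below}.
\end{definition}

We allow $\partial U$ to be compressible and disconnected. The handlebody $V$ is a sublevel, and any submanifold isotopic to a sublevel is a sublevel. Turning a handle decomposition upside down shows that $U$ is a sublevel of $\hs$ if and only if $U^*$ is a sublevel of $W\cup_S V$.

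\begin{lemma}\label{lem:components}
Let $U$ be a sublevel of $\hs$. Each of the following is also a sublevel.
\begin{itemize}
\item[1.] Any union of components of $U$.
\item[2.] The union of $U$ with any components of $U^*$.
\item[3.] Any submanifold $X$ such that $\partial X\subset\partial U$, and $X$ and $U$ lie on the same side of each component of $\partial X$.
\end{itemize}
\end{lemma}

\begin{proof}
Handles in different components of $U$ have disjoint attaching regions. So we may attach the handles of the chosen components first, which proves 1. The same reordering among the handles of $U^*$ proves 2.

In 3, the set $U\cap X$ is a union of components of $U$, so it is a sublevel by 1. The closure of $X-U$ is disjoint from $\partial X$, so it is a union of components of $(U\cap X)^*$. Now apply 2.
\end{proof}

\section{Compressing sublevels}\label{sec:compress}

\begin{lemma}\label{lem:compress}
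Let $U$ be a sublevel of $\hs$ such that $\partial U$ has no sphere components, and let $D$ be a compressing disk for $\partial U$, with regular neighborhood $N(D)$. If $D\subset U^*$, then $U\cup N(D)$ is a sublevel. If $D\subset U$, then $\overline{U-N(D)}$ is a sublevel.
\end{lemma}

\begin{proof}
The second case follows from the first by turning the handle decomposition upside down. So suppose that $D$ lies in a component $N$ of $U^*$. Let $N=C\cup_T H$ be the induced splitting, with $\partial_-C=\partial N$.

Isotope $T$ as in Theorem~\ref{thm:haken}. Then $C$ is $\partial N\times I$ with 1-handles attached, and these miss the annulus $D\cap C=\partial D\times I$. Cutting the handlebody $H$ along the disk $D\cap H$ leaves one or two handlebodies. Hence $N$ can be built from a collar of $\partial N$ by attaching, in order,
\begin{itemize}
\item[(a)] the 1-handles of $C$,
\item[(b)] a 2-handle with core $D\cap H$, and
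\item[(c)] further 2- and 3-handles that fill the rest of $H$.
\end{itemize}
These handles induce the splitting $C\cup_T H$ of $N$. Attach them directly after $U$, and keep the old handles in the other components of $U^*$. The resulting handle decomposition of $M$ still has associated splitting $\hs$.

The attaching circle in (b) is $\partial D\times\{1\}$, which misses the handles in (a). So the handle in (b) can be attached first. The union of $U$, the collar and this handle is isotopic to $U\cup N(D)$.
\end{proof}

We now repeat this operation in the complement of two graphs. Say that $U$ \emph{separates} $K_-$ from $K_+$ if $K_-\subset\Int U$ and $K_+\cap U=\emptyset$.

\begin{theorem}\label{thm:separate}
Let $K_-$ and $K_+$ be disjoint, nonempty graphs in $M$ such that $E=M-(K_-\cup K_+)$ is irreducible. Suppose that some sublevel of $\hs$ separates $K_-$ from $K_+$. Then there is such a sublevel whose boundary is incompressible in $E$.
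\end{theorem}

\begin{proof}
Among the sublevels that separate $K_-$ from $K_+$, choose $U$ to minimize the pair
$$\Big(\sum_G g(G)^2,\ |\partial U|\Big)$$
lexicographically, where $G$ runs over the components of $\partial U$.

Suppose that a component of $\partial U$ is a sphere. It bounds a ball $B\subset E$. If $U$ lies inside $B$ near $\partial B$, then $U-B$ is a union of components of $U$. Otherwise $U\cup B$ is the union of $U$ with some components of $U^*$. By Lemma~\ref{lem:components}, in either case we obtain a sublevel whose boundary is $\partial U-B$. It still separates $K_-$ from $K_+$, because $B$ misses both graphs. This contradicts the choice of $U$.

So $\partial U$ has no sphere components. Suppose that it has a compressing disk $D\subset E$. Take $N(D)\subset E$ and apply Lemma~\ref{lem:compress}. The new sublevel separates $K_-$ from $K_+$. In its boundary, a component of genus $g$ has been replaced either by one of genus $g-1$, or by two of positive genera with sum $g$. In both cases the sum of the squares of the genera decreases, which is again a contradiction.
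\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Stabilizations}

\begin{lemma}\label{lem:spine}
Let $P$ be a handlebody. Every punctured copy of $\partial P$ contains a graph that becomes a spine when it is pushed slightly into $P$.
\end{lemma}

\begin{proof}
Write $P=\Delta\times I$, with $\Delta$ a planar surface, and let $\Gamma$ be a spine of $\Delta\times\{1\}$. When pushed inward, $\Gamma$ becomes a spine of $P$. This remains true after an isotopy of $\Gamma$ in $\partial P$, and such an isotopy moves $\Gamma$ off any finite collection of disjoint disks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A trivial handle is a tube, so 1 implies 2.

Assume 2. Shrink the feet of the successive tubes so that each foot lies either in what remains of $\Sigma$ or on an earlier tube. Then only finitely many disjoint disks are deleted from $\Sigma$, and the sides are unchanged along the rest. This gives 3.

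Assume 3, and let $\Sigma_0\subset S$ be the punctured copy. By Lemma~\ref{lem:spine}, there are graphs $\Gamma_P$ and $\Gamma_Q$ in $\Int\Sigma_0$ that become spines when pushed into $P$ and $Q$, respectively. Near these graphs $V$ agrees with $P$ and $W$ agrees with $Q$. So a small push gives 4.

Assume 4, and call the spines $K_P$ and $K_Q$. If $\Sigma$ is a sphere, then $M=S^3$ and 1 follows from Theorem~\ref{thm:standard}. Otherwise $E=M-(K_P\cup K_Q)\cong\Sigma\times\mathbb R$ is irreducible. The sublevel $V$ separates $K_P$ from $K_Q$. By Theorem~\ref{thm:separate}, so does a sublevel $U$ whose boundary is incompressible in $E$.

By Theorem~\ref{thm:product}, we may assume that $\partial U$ is a nonempty union of parallel copies of $\Sigma$. The copy nearest to $K_P$ bounds a handlebody that contains $K_P$ and no other copy. This handlebody is a component of $U$, and it is isotopic to $P$. By Lemma~\ref{lem:components}, $P$ is a sublevel of $\hs$.

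Thus $\hs$ is the amalgamation of a splitting of $P$ with a splitting of $Q$. By Theorem~\ref{thm:standard}, each of these is a stabilization of the splitting along a boundary parallel surface. The amalgamation of the two boundary parallel splittings is $\pq$. Hence $\hs$ is a stabilization of $\pq$.
\end{proof}

\subsection{Amalgamations}

The next statement does not require $F$ to separate.

\begin{proposition}\label{prop:contains}
Let $M$ be irreducible, and let $F\subset M$ be a closed, two-sided, incompressible surface. Suppose that $S$ contains a punctured copy of $F$. Then there are a collar $F\times[-1,1]$ and a sublevel $U$ of $\hs$ such that:
\begin{itemize}
\item[1.] along the punctured copy, $V$ lies on the negative side of $F$;
\item[2.] $U$ separates $F\times\{-1\}$ from $F\times\{1\}$; and
\item[3.] $\partial U$ is incompressible in $M-(F\times\{-1,1\})$.
\end{itemize}
\end{proposition}

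\begin{proof}
Choose a graph $\Gamma$ in the interior of the punctured copy whose complement in $F$ is a union of open disks, one for each component of $F$. Choose the collar so that 1 holds. Make it so thin that $K_-=\Gamma\times\{-1\}$ lies in $\Int V$ and $K_+=\Gamma\times\{1\}$ lies in $\Int W$.

Let $E=M-(K_-\cup K_+)$. A sphere in $E$ bounds a ball in $M$. Since $F$ is incompressible, each component of $K_\pm$ contains a loop that is essential in $M$, so no component lies in the ball. Hence $E$ is irreducible. By Theorem~\ref{thm:separate}, some sublevel $U$ separates $K_-$ from $K_+$ and has boundary incompressible in $E$.

The surface $\partial U$ meets the open disks $(F-\Gamma)\times\{-1,1\}$ in circles. Since $\partial U$ is incompressible and $E$ is irreducible, an innermost disk argument removes these circles by an isotopy in $E$. Afterwards $F\times\{-1\}\subset\Int U$ and $F\times\{1\}$ misses $U$, which is 2. Finally, 3 holds because $M-(F\times\{-1,1\})\subset E$.
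\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalg}]
An amalgamation along $F$ is formed by attaching tubes to the two sides of $F$. So it contains a punctured copy of $F$, with the stated sides.

Conversely, suppose that $S$ contains such a copy, and take $U$ from Proposition~\ref{prop:contains}. By Theorem~\ref{thm:product}, in each component of $F\times[-1,1]$ the surface $\partial U$ is a nonempty union of parallel copies of the corresponding component of $F$. Along the lowest copy, $U$ lies on the negative side. These lowest copies together bound a submanifold $X$ isotopic to $M_1$, and $X$ satisfies condition 3 of Lemma~\ref{lem:components}. Hence $M_1$ is a sublevel.
\end{proof}

\subsection{Open books and fibrations}

An open book with page $G$ induces a splitting $\pq$ of genus $1-\chi(G)$. Here $\Sigma$ is the union of two pages, and $P$ and $Q$ are the two halves of the family of pages.

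A bundle with fiber $F$ of genus $h$ is a union of two copies of $F\times I$. Its \emph{standard splitting} is the amalgamation of the two splittings of $F\times I$ described in Theorem~\ref{thm:standard}. It has genus $2h+1$.

\begin{proof}[Proof of Corollary~\ref{cor:fibers}]
For 1, take $G$ to be one of the two pages in $\Sigma$. Label the halves so that $P$ and $V$ lie on the same side of $G$; the two labelings are isotopic, by turning the pages. Let $\Gamma\subset\Int G$ be a spine of the surface $G$. Its two push-offs are spines of $P$ and $Q$, and they lie in $\Int V$ and $\Int W$, respectively. Now apply Theorem~\ref{thm:main}.

For 2, note that $M$ is irreducible and that the fiber is incompressible. Take $U$ from Proposition~\ref{prop:contains}. The surfaces $F\times\{-1,1\}$ cut $M$ into two products. By Theorem~\ref{thm:product}, $\partial U$ is therefore isotopic to a nonempty union of fibers. Let $U'$ be one component of $U$. It is a sublevel by Lemma~\ref{lem:components}, and both $U'$ and its complement are copies of $F\times I$. The splitting induced on each copy has both boundary components on the same side. By Theorem~\ref{thm:standard}, their amalgamation is a stabilization of the standard splitting.
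\end{proof}

\section{Further consequences}\label{sec:consequences}

\subsection{Common stabilizations}

The following is immediate from Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:stable}
The least genus of a common stabilization of two Heegaard splittings equals the least genus of a Heegaard surface that can be isotoped to contain a punctured copy of the first, and can be isotoped to contain a punctured copy of the second, each with matching sides.
\end{corollary}

There is always a closed surface of genus $p+q$ that contains both punctured copies. Indeed, make the two lower handlebodies disjoint and join them by a 1-handle. By Corollary~\ref{cor:stable}, genus $p+q$ suffices whenever this surface can be chosen to be a Heegaard surface. We do not claim that such a choice is always possible.

Next we bound the number of stabilizations using only one of the two handlebodies.

\begin{corollary}\label{cor:arcs}
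Let $K_P$ and $K_Q$ be spines for $\pq$. Suppose that $K_P\subset\Int V$, and that $K_Q\cap V$ consists of $n$ properly embedded arcs whose exterior in $V$ is a handlebody. Then the $n$-fold stabilization of $\hs$ is a stabilization of $\pq$.
\end{corollary}

\begin{proof}
Tube $S$ along the $n$ arcs. The result is a Heegaard surface of genus $g(S)+n$. It satisfies condition 2 of Theorem~\ref{thm:main} with respect to $\hs$, and condition 4 with respect to $\pq$.
\end{proof}

No condition is placed on $K_Q\cap W$, or on how $K_P$ is knotted in $V$.

\subsection{Sweepouts and limits}

Write $M-(K_P\cup K_Q)=\Sigma\times\mathbb R$, with $K_P$ at the negative end. The next corollary says that spanning, as in \cite{Johnson1}, implies stabilization.

\begin{corollary}
Suppose that for some $s<t$, a punctured copy of $\Sigma\times\{s\}$ lies in $\Int V$ and a punctured copy of $\Sigma\times\{t\}$ lies in $\Int W$. Then $\hs$ is a stabilization of $\pq$.
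\end{corollary}

\begin{proof}
By Lemma~\ref{lem:spine}, $\Int V$ contains a spine of the handlebody below $\Sigma\times\{s\}$, and $\Int W$ contains a spine of the handlebody above $\Sigma\times\{t\}$. These are spines for the splitting along any level between $s$ and $t$. So condition 4 of Theorem~\ref{thm:main} holds.
\end{proof}

\begin{corollary}
Suppose that Heegaard surfaces $S_i$ converge smoothly, with finite multiplicity and away from finitely many points, to a Heegaard surface $\Sigma$. Then for large $i$, and for some ordering of the sides, $S_i$ is a stabilization of $\Sigma$.
\end{corollary}

\begin{proof}
Delete small disks from $\Sigma$ around the exceptional points. Since $\Sigma$ is two-sided, the sheets of $S_i$ over the remaining subsurface are ordered, so each sheet is a graph over it. An isotopy takes one sheet to a punctured copy of $\Sigma$. Now apply Theorem~\ref{thm:main}.
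\end{proof}

\subsection{Graph manifolds}

Let $M$ be a closed, irreducible, totally orientable graph manifold. Derby-Talbot \cite{DT} adds parallel copies to the canonical tori to obtain a system $\Theta'=\partial M_1=\partial M_2$. He defines $a(M)$ to be the least genus of an amalgamation along $\Theta'$. Theorem~\ref{thm:amalg} gives a description of these amalgamations that involves no spanning disks.

\begin{corollary}
Suppose that $\Theta'\neq\emptyset$. A splitting $\hs$ is an amalgamation along $\Theta'$, with $M_1$ below, if and only if $S$ can be isotoped to contain a once-punctured copy of every torus of $\Theta'$, with $V$ on the side of $M_1$. The least genus of such a Heegaard surface is $a(M)$.
\end{corollary}

\begin{proof}
A punctured torus contains a once-punctured copy of the same torus, so the first assertion is Theorem~\ref{thm:amalg}. The second follows, since interchanging $V$ and $W$ interchanges the roles of $M_1$ and $M_2$ without changing the genus.
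\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The deleted pieces must be disks}

Let $\Sigma$ be the standard torus in $S^3$. The complement in $\Sigma$ of a neighborhood of a meridian is an unknotted, untwisted annulus, and it lies in a 2-sphere. That sphere is a Heegaard surface, and it is not a stabilization of $\Sigma$. So one cannot delete even a single annulus in condition 3 of Theorem~\ref{thm:main}. The same example shows that in Corollary~\ref{cor:fibers} a page cannot be replaced by an arbitrary surface whose exterior is a handlebody.

\subsection{The two spines must be placed simultaneously}

Let $\hs$ and $\pq$ be any two splittings of $M$. By general position, one isotopy carries a spine of $P$ into $V$, and another carries a spine of $Q$ into $W$. Thus each half of condition 4 always holds by itself.

\subsection{The surface $S$ must be a Heegaard surface}

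Attach a knotted tube to a 2-sphere in $S^3$. The resulting torus satisfies conditions 2, 3 and 4 with respect to the genus zero splitting. It bounds a nontrivial knot exterior, so it is not a stabilization. Theorem~\ref{thm:main} says that this is the only way in which tubing can fail to be stabilization: once both sides are handlebodies, all of the tubes can be made trivial.

\end{document}
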